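\documentclass[twoside]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\ch}{\mathrm{ch}}
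\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Hodge Theory of Vector Bundles Modulo Nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Throughout, $M$ is a compact connected complex manifold of dimension $m\geq1$, and $\Vect(M)$ is the set of smooth complex vector bundles of finite rank on $M$, up to isomorphism. Write $S^p_HH^d(M,\IC)$ for the space of classes containing a closed form whose components have types $(j,d-j)$ with $j\geq p$. Write $S^p_HH^d(M,\IQ)$ for the rational classes in it. A holomorphic bundle $E$ satisfies
\begin{equation}\label{hodge}
\ch_p(E)\in S^p_HH^{2p}(M,\IQ)\quad\text{for all }p.
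\end{equation}
On a K\"ahler manifold, this says that the $\ch_p(E)$ are Hodge classes. For projective $M$, the Hodge conjecture asserts that every Hodge class is a rational combination of Chern characters of holomorphic bundles. We show that, on every $M$, (\ref{hodge}) is exactly the condition for $E$ to be stably holomorphic \emph{modulo nilpotents}. We then describe every step of the Hodge filtration in the same way.

Connections are complex linear and need not be unitary. Fix an arbitrary integer $k\geq1$.

\begin{definition}\label{deftri}
A connection is \emph{$q$-triangular} if it is smooth and each point has a neighborhood on which the bundle has a filtration $0=E_0\subset E_1\subset\dots\subset E_l=E$ by parallel subbundles with the following property: on each $E_j/E_{j-1}$, any $q+1$ matrix entries of the curvature component $F^{0,2}$ have wedge product zero. We say $E\in S^q_T\Vect(M)$ if $E$ has a connection of class $C^k$ on $M$ which is $q$-triangular on a dense open subset.
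\end{definition}

By the Koszul--Malgrange theorem, a $0$-triangular connection is locally an iterated extension of connections that define holomorphic structures. The extensions need not be holomorphic, and the filtration may change from place to place. Our main result is the following. (See Section \ref{sec:proofs}.)

\begin{theorem}\label{thmA}
A bundle $E\in\Vect(M)$ satisfies (\ref{hodge}) if and only if $E\oplus\IC^N\in S^0_T\Vect(M)$ for some finite $N$.
\end{theorem}

No multiple of $E$ is needed, and $M$ need not be projective or even K\"ahler. In this generality the filtration cannot be made global. Indeed, Voisin \cite{Voi} found complex tori that carry nonzero Hodge classes of degree four, but on which every coherent sheaf has $\ch_2=0$. Theorem \ref{thmA} is a form of the Hodge conjecture that survives on these tori. It has the following pointwise and metric consequences. (See Proposition \ref{small}.)

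\begin{corollary}\label{corA}
If $E$ satisfies (\ref{hodge}), then for some $N$ the bundle $E\oplus\IC^N$ has a $C^k$ connection for which the components of $F^{0,2}$ generate a nilpotent algebra at every point of $M$. On this same bundle, with any Hermitian metrics,
\[\inf\{\|F_A^{0,2}\|_{C^0}: A\text{ smooth and unitary}\}=0.\]
\end{corollary}

Rationally, the Chern character identifies the whole filtration $S_T^\cdot$ with the Hodge filtration.

\begin{theorem}\label{thmB}
For every $q\geq0$,
\[\mathrm{span}_\IQ\,\ch\bigl(S^q_T\Vect(M)\bigr)=\bigoplus_pS_H^{p-q}H^{2p}(M,\IQ).\]
\end{theorem}

The right side contains all rational classes in the filtration. Thus one does not pass to a maximal Hodge substructure, as one must for the filtration by codimension of support \cite{Gr}.

We do not prove the Hodge conjecture itself. Our connections are built from infinitely many pieces, which accumulate on a nowhere dense set. Their rank is finite, but our proof allows it to grow with $k$.

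\begin{question}
Does Theorem \ref{thmA} hold with $k=\infty$?
\end{question}

Our starting point is the work of Charbonneau and Stern \cite{CS}. On a projective manifold they filter $\Vect(M)$ by the degrees of harmonic spinors, show that membership in the $q$th step forces $(F^{0,2})^{q+1}=0$, and conjecture that $\ch_p$ maps this step into $S_H^{p-q}$. They also ask for a definition that uses no metric. The filtration $S_T^\cdot$ is a different one, and we do not settle their conjecture for their filtration. Ours uses no metric, and for it the conjectured inclusion is an equality. The difficult direction is the construction of connections from the hypothesis (\ref{hodge}), a problem emphasized by Stern \cite{St}.

Several earlier results and conjectures replace holomorphic bundles by more flexible objects. Pingali and Takhtajan \cite{PT} show how to prescribe Chern character forms, which controls the traces of powers of the curvature. H\"ormann \cite{H} lifts rational $(2,2)$ classes to the cohomology of the analytic Milnor sheaf $\mathcal K_2$ on complex tori with algebraic period matrix. Clausen \cite{Cl} proposes a modified Hodge conjecture, formulated with nuclear modules, which may have infinite rank.

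The proof compares three measures of the difference between holomorphic and smooth bundles on a polydisc: Karoubi's relative $K$-theory \cite{K}, truncated de Rham complexes, and a space of triangular connections. Triangular matrices serve here as they do in Volodin's $K$-theory \cite{Vol}. The main point is that small triangular connections can be added \emph{infinitely often without increasing the rank}. In the presence of such sums, only the de Rham part of relative $K$-theory is visible. The encoding of infinite sums by the invertibility of $1-\text{shift}$ is due to Clausen and Scholze \cite{ClS}. The dyadic argument of Section \ref{sec:subdiv} adapts those of \cite{CMR,AC}, and its use with excision for infinitesimal $K$-theory follows Corti\~nas and Thom \cite{CT}.

\section{Triangular Connections}
\subsection{Curvature}
\begin{proposition}\label{nec}
If $E\in S^q_T\Vect(M)$, then $\ch_p(E)\in S_H^{p-q}H^{2p}(M,\IQ)$ for all $p$.
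\end{proposition}
\begin{proof}
Where a parallel filtration exists, $\tr F_A^p$ is the sum of the corresponding forms of the graded pieces. A nonzero monomial in one of these has at most $q$ factors of type $(0,2)$, so it has holomorphic degree at least $p-q$. By continuity, $\tr F_A^p$ has holomorphic degree at least $p-q$ everywhere. Approximating $A$ in $C^1$ by smooth connections shows that this form is a closed current representing a nonzero multiple of $\ch_p(E)$. By the Dolbeault lemma, currents and smooth forms define the same filtration $S_H^\cdot$.
\end{proof}

\begin{proposition}\label{small}
A bundle in $S^0_T\Vect(M)$ has both properties listed in Corollary \ref{corA}.
\end{proposition}
\begin{proof}
Let $r=\rk E$. Regard $\theta=F_A^{0,2}$ as a map $E\to\Lambda^{0,2}\otimes E$, and let $\theta^{(j)}\colon E\to(\Lambda^{0,2})^{\otimes j}\otimes E$ be its iterates. Then $\theta^{(r)}=0$ on a dense set, hence everywhere. This is the first property. The continuous metric
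\[|s|_\epsilon^2=\sum_{j=0}^{r-1}\epsilon^{-2j}|\theta^{(j)}s|^2\]
satisfies $|\theta s|_\epsilon\leq\epsilon|s|_\epsilon$. Smooth the metric and the operator $\bar\partial_A$, so that the estimate holds with $2\epsilon$. Take the unitary connection with this $(0,1)$ part, and transport it by a bundle isometry to the given metric.
\end{proof}

\subsection{Parameters}
Let $P$ be a smooth manifold. On open subsets of $M\times P$, let $(dz)$ be the ideal of forms generated by the $(1,0)$ forms of $M$. Definition \ref{deftri} applies there, with $F^{0,2}$ read as the curvature modulo $(dz)$.

A $C^k$ connection over an open set $W\subset M\times P$ is \emph{$q$-admissible} if its pullback by every smooth map $W'\to W$ over $M$, with $W'$ open in some $M\times P'$, is $q$-triangular on a dense open subset of $W'$. This condition is local and holds for $q$-triangular connections. It is preserved by pullbacks over $M$, by direct sums, and by smooth gauge transformations. We call a matrix of $1$-forms $A$ admissible if $d+A$ is.

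\begin{lemma}\label{zero}
A $C^k$ form which is $q$-admissible on an open set $W$ and vanishes outside $W$ is $q$-admissible.
\end{lemma}
\begin{proof}
Its pullback by a map $\psi$ is triangular on a dense open subset of $\psi^{-1}W$, and is zero on the interior of the complement of $\psi^{-1}W$. The union of these two sets is dense.
\end{proof}

We will need families of connections with prescribed decay. A \emph{weighted set} is a countable set $I$ with a function $\ell\colon I\to\IN=\{0,1,\dots\}$. A morphism $\phi\colon I'\to I$ is an injection for which $\ell\circ\phi-\ell'$ is constant. Let $*$ be the point with weight zero. For a Fr\'echet space $V$, put
\[J_I(V)=\bigl\{(v_i)_{i\in I}:\{2^{\ell(i)}v_i\}\text{ is bounded in }V\bigr\}.\]
This is contravariant in $I$. It is an algebra, in general without unit, when $V$ is a Fr\'echet algebra.

From now on $U\subset M$ is a coordinate polydisc, and $\Delta^n=\{t\in\IR^{n+1}:\sum t_j=1\}$. Let $\mathcal X_r(P)$ be the set of families of $q$-admissible forms belonging to $J_I(V)$, where $V$ is the space of $r\times r$ matrices of $C^k$ $1$-forms on $U\times P$. This is a sheaf in $P$. Let
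\[X_r=X_r^q(U,I)\]
be the component of $0$ in the simplicial set $\mathcal X_r(\Delta^\bullet)$, and let $X_\infty$ be the union under $A\mapsto A\oplus0$.

For any sheaf on manifolds, $\pi_n$ of the associated simplicial set is the set of concordance classes of sections over $S^n$ that equal the base section near the base point \cite[\S2.4 and Appendix A.1]{MW}. Thus, for $n\geq1$, elements of $\pi_nX_r$ are represented by families on $U\times\IR^n$ supported over a compact subset of $(0,1)^n$. Homotopies are represented by families on $U\times\IR^n\times\IR$ with the same support condition. Addition is juxtaposition.

\begin{lemma}\label{move}
For $g\in GL_r(\IC)$, the three maps $X_r\to X_{2r}$ sending $A$ to $A\oplus0$, $0\oplus A$, and $gAg^{-1}\oplus0$ are based homotopic. Consequently $X_\infty$ is a simple space, and constant gauge transformations act trivially on its homology.
\end{lemma}
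\begin{proof}
Consider pairs of matrices $a\colon\IC^r\to\IC^{2r}$, $b\colon\IC^{2r}\to\IC^r$ with $ba=1$. If $a$ is fixed and $b$ depends on a parameter $t$, then $aAb(t)$ preserves the constant subspace $\mathrm{im}\,a$. It induces $A$ there and $0$ on the quotient. If $b$ is fixed and $a$ varies, then $a(t)Ab$ induces $0$ on $\ker b$ and $A$ on the quotient. In both cases the form is admissible and has the same decay as $A$, so it defines a based homotopy. Now interpolate linearly along the sequence
\[
\Bigl(\tbinom10,(1\ 0)\Bigr),\
\Bigl(\tbinom11,(1\ 0)\Bigr),\
\Bigl(\tbinom11,(0\ 1)\Bigr),\
\Bigl(\tbinom01,(0\ 1)\Bigr),\
\Bigl(\tbinom g1,(0\ 1)\Bigr),\
\Bigl(\tbinom g1,(g^{-1}\ 0)\Bigr),\
\Bigl(\tbinom g0,(g^{-1}\ 0)\Bigr).
\]
This proves the first claim. Any two based spheres in $X_\infty$ can therefore be moved to disjoint blocks, and the block sum extends their wedge to the product of the spheres. Hence $\pi_1$ acts trivially on every $\pi_n$.
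\end{proof}

\subsection{Group Completion}
Set $\IF=\IQ(\sqrt{-1})$, and write $\IF\oplus J$ for an algebra $J$ with a unit adjoined. The simplicial group
\[G_r=GL_r\bigl(\IF\oplus J_I(C^\infty(U\times\Delta^\bullet))\bigr)\]
acts on $\mathcal X_r(\Delta^\bullet)$ by gauge transformations.

We claim that $\pi_0G_r=GL_r(\IF)$. Contracting $U$ radially joins an element with scalar part $1$ to a family of constant matrices $g_i$, with $g_i^{\pm1}$ bounded and $g_i-1=O(2^{-\ell(i)})$. Polar decomposition gives $g_i=e^{x_i}e^{y_i}$ with $x_i,y_i=O(2^{-\ell(i)})$, and $e^{tx_i}e^{ty_i}$ completes the path to $1$. In particular, $G_r$ preserves $X_r$.

Take $q=0$, and let $\hq$ denote the homotopy quotient. Under block sum, $\coprod_rX_r\hq G_r$ and $\coprod_rBG_r$ are realizations of simplicial symmetric monoidal groupoids. Let $\mathbf C$ and $\mathbf B$ be the associated connective spectra, and set
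\begin{equation}\label{defY}
Y(U,I)=\fib(\mathbf C\to\mathbf B).
\end{equation}
For $I=*$ and any $q$, make the same construction with the connected group $G_r'=GL_r(C^\infty(U\times\Delta^\bullet))$. Call the resulting map of spectra $\bV^q(U)\to\bV(U)$. Here $\bV(U)$ is the connective topological $K$-theory spectrum $ku$.

\begin{proposition}\label{gc}
The spectrum $Y(U,I)$ is connected, and there are natural equivalences
\[\Omega^\infty Y(U,I)\simeq X^0_\infty(U,I),\qquad\Omega_0^\infty\bV^q(U)\simeq X^q_\infty(U,*)\hq G_\infty'.\]
\end{proposition}
\begin{proof}
The map $\mathbf C\to\mathbf B$ is the identity of $\IZ$ on $\pi_0$. By the group completion theorem \cite{MS}, the maps $X_\infty\hq G_\infty\to\Omega_0^\infty\mathbf C$ and $BG_\infty\to\Omega_0^\infty\mathbf B$ are homology isomorphisms. Since $X_\infty$ is connected, $\mathbf C\to\mathbf B$ is onto on $\pi_1$. So $Y$ is connected.

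Now compare the fibrations $X_\infty\hq G_\infty\to BG_\infty$ and $\Omega_0^\infty\mathbf C\to\Omega_0^\infty\mathbf B$. Both have trivial monodromy on the homology of the fiber, the first by Lemma \ref{move}. By Zeeman's comparison theorem \cite{Z}, $X_\infty\to\Omega^\infty Y$ is a homology isomorphism. Both spaces are simple, so it is an equivalence.

The same argument identifies the fibers in the second construction. There the map of bases $BG'_\infty\to\Omega_0^\infty ku$ is itself an equivalence, and so is the map of total spaces.
\end{proof}

\subsection{Gluing}
Triangulate $M$. For a simplex $\sigma$, let $D_\sigma$ be its closed dual cell, that is, the nerve of the poset of simplices containing $\sigma$. If the mesh is small, we can choose coordinate polydiscs $U_\sigma$ with
\[D_\sigma\subset U_\sigma,\qquad U_\tau\subset U_\sigma\text{ whenever }\tau\subset\sigma.\]
Indeed, center $U_\sigma$ at the barycenter, with radius comparable to the mesh times $C^{1+\dim\sigma}$, for a large constant $C$. For a contravariant functor $\cF$ on polydiscs, put
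\[\Gamma\cF=\holim_\sigma\cF(U_\sigma).\]
A point of this limit is a compatible system of maps $D_\sigma\to\cF(U_\sigma)$. In particular, $\pi_{-s}\Gamma\bV=ku^s(M)$.

\begin{proposition}\label{glue}
Suppose $x\in K^0(M)=\pi_0\Gamma\bV$ has rank zero and lifts to $\pi_0\Gamma\bV^q$. Then $x=[E]-\rk E$ for some $E\in S_T^q\Vect(M)$.
\end{proposition}
\begin{proof}
The diagram is finite, so by Proposition \ref{gc} the lift comes from $\Gamma(X_r^q\hq G_r')$ for some finite $r$. The simplicial set of bundle embeddings $\IC^r\to\IC^N$ over $U\times\Delta^\bullet$, with $N$ arbitrary, is contractible, and $G_r'$ acts freely on it. Using it to form the homotopy quotient, we get a model $\mathcal W(U)$ whose simplices are rank $r$ subbundles of a trivial bundle, equipped with admissible connections.

Our point is a natural map $D_\sigma\to\mathrm{Ex}^\infty\mathcal W(U_\sigma)$. By finiteness, it is given by compatible simplicial maps $\mathrm{sd}^jD_\sigma\to\mathcal W(U_\sigma)$ for some $j$. Thus each simplex $\kappa$ of a subdivision of $M$ carries a bundle with admissible connection over $U_{\sigma(\kappa)}\times\Delta^{\dim\kappa}$, where $D_{\sigma(\kappa)}$ is the smallest dual cell containing $\kappa$. These bundles agree along faces.

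Choose a smooth partition of unity $\{\rho_v\}$ with supports inside the open stars of this subdivision. Let $h\colon M\to M$ have barycentric coordinates $\rho_v$. It is homotopic to the identity. The open set
\[W_\kappa=U_{\sigma(\kappa)}\setminus\bigcup_{v\notin\kappa}\mathrm{supp}\,\rho_v\]
contains $\kappa$, and $h(W_\kappa)\subset\kappa$. Pull the bundle belonging to $\kappa$ back to $W_\kappa$ by $z\mapsto(z,h(z))$. Since $h(W_\kappa\cap W_{\kappa'})\subset\kappa\cap\kappa'$, the pullbacks agree on overlaps. They define a bundle $E$ with an admissible connection, so $E\in S^q_T\Vect(M)$.

To identify its class, forget the connections. The same construction on $M\times[0,1]$ shows that homotopic points give isomorphic bundles. As the $U_\sigma$ are contractible, every point is homotopic to one whose bundles are independent of the $U_\sigma$ variable. Such a point is a map $M\to BGL_r(\IC)$, and the construction returns the bundle it classifies. Hence $[E]-r=x$.
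\end{proof}

\section{Infinite Sums}
\subsection{Summable Presheaves}
A \emph{presheaf} will mean a contravariant functor from weighted sets to spectra. Maps are taken in the homotopy theory of such diagrams. We regard abelian groups and chain complexes as Eilenberg--MacLane spectra.

For $d=1,2$, let $T_d$ be the tree of finite words $u$ in the letters $1,\dots,d$, and let $|u|$ be the length of $u$. Set
\[e_1=1,\qquad e_2=2k+3,\]
and give $I\times T_d$ the weight $\ell(i)+e_d|u|$. There are morphisms $\iota(i)=(i,\emptyset)$ and $\phi_a(i,u)=(i,ua)$. For a presheaf $\cF$, put
\[\Phi=\sum_{a=1}^d\phi_a^*\colon\cF(I\times T_d)\to\cF(I\times T_d).\]

\begin{definition}
A presheaf $\mathcal Y$ is \emph{summable} if it takes finite partitions of weighted sets to products, and $1-\Phi$ is an equivalence on $\mathcal Y(I\times T_d)$ for all $I$ and $d=1,2$. A presheaf is \emph{negligible} if every map from it to a summable presheaf is null. A \emph{$\Sigma$-equivalence} is a map with negligible cofiber.
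\end{definition}

Negligible presheaves are closed under shifts, extensions and homotopy colimits. A map to a summable presheaf extends uniquely along a $\Sigma$-equivalence. This remains true for diagrams indexed by the polydiscs $U_\sigma$, with the hypotheses checked for each $\sigma$ separately, because the mapping spectrum of two diagrams is a homotopy limit of mapping spectra of their values.

\begin{lemma}\label{test}
(a) A presheaf of abelian groups is negligible if each section vanishes on the blocks of some finite partition.

(b) Let $\tau\colon\cF'(I)\to\cF(I\times T_d)$ be a map of presheaves in $I$, with $\Phi\tau\simeq\tau$. Then $f\iota^*\tau$ is null for every map $f$ from $\cF$ to a summable presheaf. In particular, if $\cF'=\cF$ and $\iota^*\tau=1$, then $\cF$ is negligible.
\end{lemma}
\begin{proof}
(a) Set $\cF^\#(I)=\colim\prod_a\cF(I_a)$, the filtered colimit over finite partitions $I=\coprod I_a$. Then $\cF^\#=0$, while $\mathcal Y\simeq\mathcal Y^\#$ for summable $\mathcal Y$. Every map $\cF\to\mathcal Y$ factors through $\cF^\#$.

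(b) We have $(1-\Phi)f\tau\simeq f(1-\Phi)\tau\simeq0$. Hence $f\tau\simeq0$, and $f\iota^*\tau\simeq\iota^*f\tau\simeq0$.
\end{proof}

\subsection{Summing Connections}
\begin{proposition}\label{Ysum}
For every polydisc $U$, the presheaf $Y(U,\cdot)$ of (\ref{defY}) is summable.
\end{proposition}
\begin{proof}
By Proposition \ref{gc}, we may work with the groups $\pi_nX_\infty$, $n\geq1$. These clearly take finite partitions to products.

Choose $\rho$ so that
\[d\rho<1,\qquad\gamma:=2^{-e_d}\rho^{-k-1}<1.\]
One may take $\rho=2^{-1/(k+2)}$ for $d=1$, and $\rho=1/4$ for $d=2$. Choose disjoint closed cubes $Q_0,\dots,Q_d$ in $(0,1)^n$, where $Q_1,\dots,Q_d$ have side $\rho$. Let $A\langle Q_a\rangle$ denote a family $A$ transported from the unit cube to $Q_a$ by dilation and translation. On families indexed by $I\times T_d$, the operator $\Phi$ is represented, \emph{without change of rank}, by
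\[\Phi A=\sum_{a=1}^d(\phi_a^*A)\langle Q_a\rangle.\]
For $U'\Subset U$, set $\|A\|=\sup_{i,u}2^{\ell(i)+e_d|u|}\|A_{i,u}\|_{C^k(U'\times\IR^n)}$. Reindexing by $\phi_a$ gains a factor $2^{-e_d}$. The dilation costs at most $\rho^{-k-1}$ on the $C^k$ norm of a $1$-form. As the supports are disjoint,
\begin{equation}\label{contract}
\|\Phi A\|\leq\gamma\|A\|.
\end{equation}

Given $A$, set $B=\sum_{j\geq0}\Phi^j(A\langle Q_0\rangle)$. By (\ref{contract}), the series converges in every seminorm. It consists of admissible forms supported in the interiors of pairwise disjoint cubes, so $B$ is admissible by Lemma \ref{zero}. Since $B=A\langle Q_0\rangle+\Phi B$, we have $(1-\Phi)[B]=[A]$. Thus $1-\Phi$ is onto.

Suppose next that $[A]=\Phi[A]$. In some finite rank there is a concordance $C$ from $A$ to $\Phi A$, with parameter $s\in[0,1]$, constant near the ends. Then $\Phi^jC$ joins $\Phi^jA$ to $\Phi^{j+1}A$. Rescale its parameter to an interval of length $\rho^j$, and place these intervals end to end. They fill a bounded interval $[0,s_\infty)$. On the $j$th piece all parameter directions have been contracted by $\rho^j$, so its seminorm is at most $\gamma^j\|C\|$. Extension by zero for $s\geq s_\infty$ therefore gives a family of class $C^k$ with the required decay. By Lemma \ref{zero} it is an admissible concordance from $A$ to $0$.
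\end{proof}

\section{Relative $K$-Theory}
\subsection{Two Comparison Maps}\label{sec:maps}
For a unital $\IF$-algebra $R$, let $K(R)$ be the connective spectrum associated to $\coprod_rBGL_r(R)$. Let $\IK(R)$ be its nonconnective $K$-theory. Cyclic, negative cyclic and periodic cyclic homology form a fiber sequence $HC[1]\to HN\to HP$. They may be computed over $\IQ$ or over $\IF$, with the same result, since $\IF/\IQ$ is finite and separable. The Jones--Goodwillie character gives maps $K\to\IK\to HN$. (See \cite{L} and \cite[\S2]{CT}.) For any of these functors and a nonunital algebra $J$, write $\widetilde\cF(J)=\fib(\cF(\IF\oplus J)\to\cF(\IF))$. We use the following known results.

\begin{theorem}[Goodwillie \cite{G1,G2}, Cuntz--Quillen \cite{CQ}, Corti\~nas \cite{Co}]\label{exc}
Let $\cF$ be $HP$ or $K^{\inf}=\fib(\IK\to HN)$. Then $\widetilde\cF$ vanishes on nilpotent algebras, and takes short exact sequences of algebras to fiber sequences.
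\end{theorem}

Let $\cO(U\times P)$ denote the smooth functions that are holomorphic in $U$. Put $\cO_n=\cO(U\times\Delta^n)$ and $R_n=\IF\oplus J_I(\cO_n)$, and define
\[\cF^\rel(U,I)=\fib\bigl(\cF(R_0)\to|\cF(R_\bullet)|\bigr).\]
The constant summand $\cF(\IF)$ does not contribute to this fiber. We will often use that a simplicial module over $C^\infty(\Delta^\bullet)$ is contractible. This holds because $\pi_0$ of that simplicial ring is zero.

The first comparison is with triangular connections. Let $\mathcal H_r\subset X_r^0$ consist of the families of smooth forms lying in the ideal $(dz)$. Their curvatures lie in $(dz)$ as well. It is a contractible simplicial module, and it is preserved by the holomorphic gauge transformations $GL_r(R_0)$. Hence $\coprod\mathcal H_r\hq GL_r(R_0)$ is a model for $K(R_0)$. We get compatible maps $K(R_0)\to\mathbf C$ and $|K(R_\bullet)|\to\mathbf B$, and so a map
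\begin{equation}\label{mapt}
\mathfrak t\colon K^\rel\to Y.
\end{equation}

The second comparison is with differential forms. Let $\Omega^j_n=J_I(V)$, where $V$ is the space of $j$-forms in $dz$ and $dt$ with coefficients in $\cO_n$. Put
\[\sZ_n=\prod_{p\in\IZ}\Omega_n^{<p}[2p-1],\qquad\sN_n=\prod_{p\in\IZ}\Omega_n^{\geq p}[2p],\qquad\sP_n=\prod_{p\in\IZ}\Omega_n^\bullet[2p].\]
The map $a_0\otimes\dots\otimes a_j\mapsto\frac1{j!}a_0\,da_1\cdots da_j$ takes the Hochschild boundary to $0$ and Connes' operator to $d$. It therefore maps the reduced sequence $HC[1]\to HN\to HP$ of $R_n$ to the fiber sequence $\sZ_n\to\sN_n\to\sP_n$. With $\sN^\rel=\fib(\sN_0\to|\sN_\bullet|)$, we obtain
\begin{equation}\label{mapc}
\mathfrak c\colon K^\rel\to HN^\rel\to\sN^\rel.
\end{equation}
Each term of the reduced cyclic complex of $R_\bullet$ is a module over $C^\infty(\Delta^\bullet)$, through the first tensor factor. Each term of $\sZ_\bullet$ is also such a module. Both complexes are bounded below, so their realizations vanish. The Poincar\'e lemma gives $\sP_0\simeq\sP_n$. Hence
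\begin{equation}\label{ident}
HC^\rel\simeq\widetilde{HC}(J_I(\cO_0)),\qquad\sN^\rel\simeq\sZ_0,\qquad|\sN_\bullet|\simeq\sP_0.
\end{equation}
Our aim is to show that $\mathfrak t$ factors through $\mathfrak c$ when $I=*$.

\subsection{Subdivision}\label{sec:subdiv}
\begin{proposition}\label{subdiv}
The maps $K^\rel\to HN^\rel\leftarrow HC^\rel[1]$ are $\Sigma$-equivalences.
\end{proposition}
\begin{proof}
Let $\cF$ be $HP$ or $\fib(K\to HN)$. We must show that $\cF^\rel$ is negligible. In the second case there is a fiber sequence
\begin{equation}\label{lowK}
\widetilde\cF\to\widetilde{K^{\inf}}\to\tau_{\leq0}\widetilde\IK.
\end{equation}
The nonpositive $K$-groups are split exact. So in both cases $\widetilde\cF$ is split exact, by Theorem \ref{exc}.

Fix $n$. Let $B_e$ be the algebra of families $(a_{i,u})$ in $\cO_n$, indexed by $I\times T_2$, for which $\{2^{\ell(i)+e|u|}a_{i,u}\}$ is bounded. Then $B_{e_2}=J_{I\times T_2}(\cO_n)$ and $B_1$ are ideals of $B_0$, and $B_1/B_{e_2}$ is nilpotent. We claim that
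\begin{equation}\label{improve}
\widetilde\cF(B_{e_2})\simeq\widetilde\cF(B_1).
\end{equation}
By Theorem \ref{exc} and (\ref{lowK}), it is enough to check this for the groups $K_j$, $j\leq0$. They vanish on the nilpotent quotient. By Bass's exact sequence, it remains to see that $K_1(\IF\oplus B_1)\to K_1(\IF\oplus B_1/B_{e_2})$ is onto. Every matrix in $1+M_r(B_1/B_{e_2})$ is an exponential. It lifts to an invertible matrix, because $B_1$ is complete for a family of submultiplicative seminorms. This proves (\ref{improve}).

Let $C=J_I(\cO(U\times\Delta^n\times\IR))$. Identify $u\in T_2$ with a dyadic interval $[s_u,s_u+2^{-|u|}]\subset[0,1]$, whose left and right halves are $u1$ and $u2$. For $t\in[0,1]$, evaluation in the last variable defines a homomorphism
\[f_t\colon C\to B_0,\qquad f_t(x)_{i,u}=x_i(s_u+2^{-|u|}t).\]
By the mean value theorem, $f_t-f_0$ takes values in $B_1$. So the extension
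\[0\to B_1\to\{(b,x)\in B_0\times C:b-f_0(x)\in B_1\}\to C\to0\]
has the splittings $g_t=(f_t,1)$. By split exactness and (\ref{improve}), $\widetilde\cF(g_t)-\widetilde\cF(g_{t'})$ lifts to a map of presheaves
\[[t,t']\colon\widetilde\cF(C)\to\widetilde\cF(J_{I\times T_2}(\cO_n)),\]
unique up to homotopy. The endomorphism $\phi_a^*\times1$ of the extension takes $g_t$ to $g_{(t+a-1)/2}$. Therefore
\[\Phi[1,0]\simeq[\tfrac12,0]+[1,\tfrac12]\simeq[1,0].\]
Also $\iota^*[1,0]=\widetilde\cF(\mathrm{ev}_1)-\widetilde\cF(\mathrm{ev}_0)$. By Lemma \ref{test}(b), these two evaluations agree after composition with any map to a summable presheaf. Apply this to a smooth contraction of $\Delta^n$. It follows that $\cF(R_0)\to\cF(R_n)$ is a $\Sigma$-equivalence for every $n$. Now take the realization.
\end{proof}

\subsection{Carrying}
The cyclic complex above is formed with algebraic tensor products over $\IF$. We next replace these by completed tensor products over $\IC$. Set
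\[\cJ^n(I)=\bigl\{(f_i):\{2^{n\ell(i)}f_i\}\text{ is bounded in }\cO(U^n)\bigr\}.\]
This presheaf is summable, since $\Phi$ has norm at most $d\,2^{-ne_d}<1$ in each of its natural seminorms. The same argument shows that $\sZ_0$ is summable.

\begin{proposition}\label{carry}
The external product $\mu\colon(\cJ^1)^{\otimes_\IF n}\to\cJ^n$ is a $\Sigma$-equivalence.
\end{proposition}
\begin{proof}
We may take $U$ to be the unit polydisc. Let $1\leq h\leq n$. Let $\cJ^h_\fin\subset\cJ^h$ consist of the families in which the number of nonzero Taylor coefficients of $f_i$ is bounded independently of $i$.

Let $\lambda\colon\IN\to\IN$ be nondecreasing, with $\lambda(t)=o(t)$. For $\alpha=(\alpha_1,\dots,\alpha_h)\in(\IN^m)^h$, put $\lambda(\alpha)=\sum_j\lambda(|\alpha_j|)$. Write
\[f_i=\sum_\alpha c_{i\alpha}\,2^{\lambda(\alpha)-h\ell(i)}z^\alpha,\]
and call the $c_{i\alpha}$ the normalized coefficients. Define subpresheaves
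\[\cD^h_\lambda\subset\cJ^h_\lambda\subset\cJ^h_\fin\]
as follows. In $\cJ^h_\lambda$ the normalized coefficients are bounded. In $\cD^h_\lambda$ they lie in a finite subset of $\IF$. By Cauchy's estimates, $\cJ^h_\fin$ is the filtered union of the $\cJ^h_\lambda$. The map $\mu$ respects all these subpresheaves.

Let $\mathcal G$ be a tensor product of $n-h$ factors, each equal to $\cJ^1$, $\cJ^1_\fin$, $\cJ^1_\lambda$ or $\cD^1_\lambda$. Applying $(y_i)\mapsto(2^{-e_d|u|}y_i)$ to every factor gives a natural map $\nu\colon\mathcal G(I)\to\mathcal G(I\times T_d)$, with $\iota^*\nu=1$ and $\phi_a^*\nu=2^{-(n-h)e_d}\nu$. Suppose that a presheaf $\mathcal Q$ of $\IF$-vector spaces has a natural linear map
\begin{equation}\label{tail}
\tau\colon\mathcal Q(I)\to\mathcal Q(I\times T_d),\qquad\iota^*\tau=1,\qquad\Phi\tau=2^{(n-h)e_d}\tau.
\end{equation}
Then $\mathcal Q\otimes\mathcal G$ is negligible, by Lemma \ref{test}(b) applied to $\tau\otimes\nu$. We use this twice.

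\emph{Taylor tails.} Take $\mathcal Q=\cJ^h/\cJ^h_\fin$ and $d=2$. Choose a bijection $v\mapsto\alpha(v)$ from $T_2$ to $\IN^{mh}$ such that longer words receive degrees at least as large. Then $(|\alpha(v)|+1)^{mh}\geq2^{|v|}$. Let $\pi_uf$ be the sum of those Taylor terms of $f$ which are indexed by words beginning with $u$. By Cauchy's estimates, the operators $2^{L|u|}\pi_u$ are equicontinuous for every $L$. So
\[\tau(f)_{i,u}=2^{(n-h)e_2|u|}\pi_uf_i\]
maps $\cJ^h(I)$ to $\cJ^h(I\times T_2)$, and it preserves $\cJ^h_\fin$. The operator $\pi_u-\pi_{u1}-\pi_{u2}$ picks out a single monomial. Hence (\ref{tail}) holds on $\mathcal Q$.

\emph{Binary tails.} Take $\mathcal Q=\cJ^h_\lambda/\cD^h_\lambda$ and $d=1$, so that $T_1=\IN$. For $c\in\IC$, let $\{c\}$ be obtained by taking the fractional parts of the real and imaginary parts. Let $\tau(f)_{i,j}$ have the normalized coefficients
\[\{2^{nj}c_{i\alpha}\}.\]
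Zero coefficients remain zero. The carries $\{c+c'\}-\{c\}-\{c'\}$ and $\{\sqrt{-1}\,c\}-\sqrt{-1}\{c\}$ are bounded Gaussian integers. For $c\in\IF$, the numbers $\{2^{nj}c\}$ form a finite subset of $\IF$. Thus $\tau$ induces a $\IZ[\sqrt{-1}]$-linear map on $\mathcal Q$, which is then $\IF$-linear. It is natural, because a morphism of weighted sets only reindexes the normalized coefficients and multiplies them by a fixed power of $2$. Since the $c_{i\alpha}$ are bounded, $\iota^*\tau=1$ on $\mathcal Q$. Finally, $\Phi\tau(f)$ has the normalized coefficients
\[2^{-h}\{2^{n(j+1)}c_{i\alpha}\}\equiv2^{n-h}\{2^{nj}c_{i\alpha}\}\pmod{\cD^h_\lambda}.\]
So (\ref{tail}) holds again.

Apply these two constructions with $h=1$, one tensor factor at a time, to the source of $\mu$. Apply them with $h=n$ to its target. After taking the filtered union over $\lambda$, we are reduced to showing that $(\cD^1_\lambda)^{\otimes n}\to\cD^n_\lambda$ is a $\Sigma$-equivalence.

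After a finite partition of $I$, any section of $\cD^h_\lambda$ is an $\IF$-linear combination of families
\[w_\alpha=\bigl(2^{\lambda(\alpha(i))-h\ell(i)}z^{\alpha(i)}\bigr)_i,\qquad\alpha\colon I\to\IN^{mh}.\]
After a further partition, any two of the finitely many functions $\alpha$ involved are either equal or everywhere different. Families belonging to everywhere different functions are linearly independent, and $\mu(w_{\alpha_1}\otimes\dots\otimes w_{\alpha_n})=w_{(\alpha_1,\dots,\alpha_n)}$. Hence the kernel and cokernel are negligible by Lemma \ref{test}(a).
\end{proof}

\subsection{The Factorization}
\begin{proposition}\label{factor}
At $I=*$, the map $\mathfrak t$ of (\ref{mapt}) factors through the map $\mathfrak c$ of (\ref{mapc}), as maps of diagrams indexed by the $U_\sigma$.
\end{proposition}
\begin{proof}
Put $J=J_I(\cO(U))$. The complex $\widetilde{HC}(J)$ is built from the mixed complex with $J$ in degree $0$ and $J^{\otimes(n+1)}\oplus J^{\otimes n}$ in degree $n\geq1$. Replace each $J^{\otimes n}$ by $\cJ^n$. The differentials extend, since they are sums of permutations of the variables and restrictions to diagonals. Call the resulting cyclic complex $\widehat{HC}$. It is natural in $U$, and it is summable because each of its terms is. The complexes are bounded below, so Proposition \ref{carry} and (\ref{ident}) show that $HC^\rel\to\widehat{HC}$ is a $\Sigma$-equivalence.

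The map to differential forms extends by continuity to $\hat{\mathfrak c}\colon\widehat{HC}[1]\to\sZ_0\simeq\sN^\rel$. At $I=*$ this is an equivalence, by the continuous Hochschild--Kostant--Rosenberg theorem. Indeed, the Koszul complex of the functions $z_j-w_j$ on $U\times U$ is a continuously split free bimodule resolution of $\cO(U)$. It identifies the continuous Hochschild homology with the holomorphic forms on $U$, as in the smooth case \cite{Con}.

By Proposition \ref{subdiv}, the map $HC^\rel[1]\to\widehat{HC}[1]$ extends uniquely to $HN^\rel$. Composing with the character gives a $\Sigma$-equivalence
\[\chi\colon K^\rel\to\widehat{HC}[1].\]
Since $\sZ_0$ is summable, uniqueness of extensions gives $\mathfrak c\simeq\hat{\mathfrak c}\chi$. Since $Y$ is summable by Proposition \ref{Ysum}, we also have $\mathfrak t\simeq\hat{\mathfrak t}\chi$ for some $\hat{\mathfrak t}$. At $I=*$ we conclude that $\mathfrak t\simeq\hat{\mathfrak t}\,\hat{\mathfrak c}^{-1}\mathfrak c$.
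\end{proof}

\section{The Hodge Filtration}\label{sec:proofs}
Let $\beta\in\pi_2ku$ be the Bott class. For $y\in ku^{2j}(M)$, we have $\beta^jy\in K^0(M)$.

\begin{proposition}\label{lift}
Let $j\geq0$ and $y\in ku^{2j}(M)=\pi_{-2j}\Gamma\bV$. If $\ch_p(\beta^jy)\in S_H^{p-j}H^{2p}(M,\IQ)$ for all $p$, then $y$ lifts to $\pi_{-2j}\Gamma\bV^0$.
\end{proposition}
\begin{proof}
Take $I=*$ throughout. Then $R_n\cong\IF\times\cO_n$, so $K^\rel$ is the fiber of $K(\cO_0)\to|K(\cO_\bullet)|$. The constructions of Section \ref{sec:maps} give a commutative diagram
\[
\begin{array}{ccccc}
\sN_0&\longleftarrow&K(\cO_0)&\longrightarrow&\bV^0\\
\downarrow&&\downarrow&&\downarrow\\
|\sN_\bullet|&\longleftarrow&|K(\cO_\bullet)|&\longrightarrow&\bV.
\end{array}
\]
On vertical fibers, the left square induces $\mathfrak c$, and the right square induces a map that factors through $\mathfrak t$.

Functions independent of $U$ give a map $ku\simeq|K(C^\infty(\Delta^\bullet))|\to|K(\cO_\bullet)|$, whose composite to $\bV$ is the standard equivalence. Thus $y$ defines a class $\tilde y\in\pi_{-2j}\Gamma|K(\cO_\bullet)|$. Let $o\in\pi_{-2j-1}\Gamma K^\rel$ be its boundary. The obstruction to lifting $y$ is an image of $\mathfrak t(o)$. By Proposition \ref{factor}, it suffices to prove $\mathfrak c(o)=0$. Equivalently, we must show that the image of $\tilde y$ in $\Gamma|\sN_\bullet|\simeq\Gamma\sP_0$ comes from $\Gamma\sN_0$.

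By naturality, this image is obtained from $y$ by a map of spectra $ku\to\prod_l\IC[2l]$ that does not depend on $U$. The $l$th component of any such map is a constant multiple of the $l$th component of the Chern character. So the $l$th component of the image is a multiple of
\[\ch_{l+j}(\beta^jy)\in H^{2l+2j}(M,\IC).\]
By hypothesis, this class comes from the hypercohomology $\mathbb H^{2l+2j}(M,\Omega_M^{\geq l})$ of the truncated holomorphic de Rham complex. Restriction to the Stein manifolds $U_\sigma$ maps this group to $\pi_{-2j}\Gamma(\Omega_0^{\geq l}[2l])$.

On the constant sheaf, the same restriction is the standard identification of $H^*(M,\IC)$ with the cohomology of the triangulation. Indeed, the inclusions $D_\sigma\subset U_\sigma$ give a section $z\mapsto(z,z)$ of $\mathrm{hocolim}\,U_\sigma\to M$, and this section is a homotopy inverse to the projection onto the nerve. Hence we have the required lift.
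\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corA}]
Necessity is Proposition \ref{nec}. Suppose that $E$ satisfies (\ref{hodge}). Apply Proposition \ref{lift} with $j=0$ to $[E]-\rk E$, and then apply Proposition \ref{glue}. We get $E'\in S^0_T\Vect(M)$ with $E\oplus\IC^N\cong E'\oplus\IC^{N'}$ for some $N,N'$. Give $\IC^{N'}$ the trivial connection. The corollary now follows from Proposition \ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
One inclusion is Proposition \ref{nec}. For the other, let $c\in S_H^{p-q}H^{2p}(M,\IQ)$. The trivial bundle accounts for $p=0$, so assume $p\geq1$, and put $j=\min(p,q)$. Then $c\in S_H^{p-j}H^{2p}$. The Chern character identifies $ku^{2j}(M)\otimes\IQ$ with $\bigoplus_{l\geq j}H^{2l}(M,\IQ)$. So there is a class $y\in ku^{2j}(M)$ for which $\ch(\beta^jy)$ is a positive integer multiple of $c$. By Proposition \ref{lift}, $y$ lifts to $\pi_{-2j}\Gamma\bV^0$. If $j=0$, Proposition \ref{glue} finishes the proof.

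If $j\geq1$, choose a bundle $W$ on the sphere $S^{2j}$ whose reduced class is $\beta^j$, and give it a smooth connection. Tensor a $0$-admissible connection on $U\times\Delta^n$ with the pullback of $W$ by a smooth simplex $\Delta^n\to S^{2j}$. Modulo $(dz)$, the curvature entries of each graded piece are then pulled back from $S^{2j}$. Any $j+1$ of them have product zero, so the tensor product is $q$-admissible. This operation respects direct sums, isomorphisms and the simplicial structure. At vertices it is an iterated direct sum, so it preserves the component of the trivial connection. It therefore gives a map
\[\Sigma^\infty_+S^{2j}\wedge\bV^0\to\bV^q,\]
natural in $U$, which covers multiplication by $[W]$ on $\bV$. Its restriction to the summand $\Sigma^{2j}\bV^0$ covers multiplication by $\beta^j$. Hence $\beta^jy$ lifts to $\pi_0\Gamma\bV^q$. By Proposition \ref{glue}, a positive multiple of $c$ equals $\ch(E)-\rk E$ for some $E\in S^q_T\Vect(M)$.
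\end{proof}

\end{document}
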